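\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\RN}{\mathbb{R}^N}
\newcommand{\Ha}{H^1_\alpha(\mathbb{R}^N)}
\newcommand{\cg}{\mathcal{G}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\weakto}{\rightharpoonup}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\roman*)}

\title[Berestycki--Lions theorem with point interaction]{The Berestycki--Lions theorem for the scalar field equation with point interaction}
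\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider $-\Delta_\alpha u=g(u)$ in dimensions two and three, where $-\Delta_\alpha$ is the Laplacian with a point interaction of arbitrary strength and $g$ is a continuous nonlinearity of Berestycki--Lions type. Without the Ambrosetti--Rabinowitz condition, we obtain radial singular solutions with any prescribed positive number of nodes and, above the natural frequency threshold, a positive one at the mountain pass level. For nonlinearities of power growth, the positive solution is a ground state whenever $-\Delta_\alpha\ge0$. If $-\Delta_\alpha$ has a negative eigenvalue, a ground state exists under a nonresonance condition at infinity, while at resonance the energies of the solutions can be unbounded from below.
\end{abstract}

\maketitle

\section{Introduction}

We are concerned with the problem
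\begin{equation}\label{P}
\begin{cases}
-\Delta_\alpha u=g(u)&\text{in }\RN,\\
u(x)\to0&\text{as }|x|\to\infty,
\end{cases}
\end{equation}
where $N\in\{2,3\}$, $\alpha\in\R$, and $-\Delta_\alpha$ is the Laplacian with a point interaction at the origin. Its solutions are standing waves of a nonlinear Schr\"odinger equation with a point defect. For the equation without defect,
\begin{equation}\label{free}
-\Delta u=g(u)\quad\text{in }\RN,
\end{equation}
a positive ground state and infinitely many radial solutions exist under almost necessary conditions on $g$ \cite{BGK,BL}. We ask how much of this theorem holds for \eqref{P}.

We first recall the operator; see \cite{AGHH}. Let $\cg_\lambda$ be the Green function of $-\Delta+\lambda$, let $\gamma_E$ be Euler's constant, and set
\[
\Gamma(r)=\frac1{4\pi r},\quad \xi_\lambda=\frac{\sqrt\lambda}{4\pi}\quad(N=3),
\qquad
\Gamma(r)=-\frac{\log r}{2\pi},\quad \xi_\lambda=\frac{\log(\sqrt\lambda/2)+\gamma_E}{2\pi}\quad(N=2).
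\]
Then $\cg_\lambda-\Gamma\to-\xi_\lambda$ at the origin. The form domain $\Ha$ of $-\Delta_\alpha$ consists of the functions $u=\phi_\lambda+q\cg_\lambda$ with $\phi_\lambda\in H^1(\RN)$ and $q\in\C$, and the form is
\[
Q_\alpha(u)=\|\nabla\phi_\lambda\|_2^2+\lambda\|\phi_\lambda\|_2^2-\lambda\|u\|_2^2+(\alpha+\xi_\lambda)|q|^2 .
\]
Neither $Q_\alpha(u)$ nor the \emph{charge} $q=q(u)$ depends on $\lambda>0$. The operator domain is given by $\phi_\lambda\in H^2(\RN)$ and
\begin{equation}\label{bc}
\phi_\lambda(0)=(\alpha+\xi_\lambda)q(u).
\end{equation}
If $N=2$, or if $N=3$ and $\alpha<0$, the spectrum consists of $[0,\infty)$ and a simple eigenvalue $-\omega_\alpha<0$, determined by $\alpha+\xi_{\omega_\alpha}=0$. This is the only eigenvalue, and its eigenfunction is $\cg_{\omega_\alpha}$. If $N=3$ and $\alpha\ge0$, then $-\Delta_\alpha\ge0$ and we set $\omega_\alpha=0$.

Write $G(s)=\int_0^sg$ and $g^*(s)=\max_{[0,s]}|g|$. Our assumptions are:
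\begin{enumerate}[label=(g\arabic*)]
\item $g\in C([0,\infty),\R)$;
\item $-\infty<\liminf_{s\to0^+}g(s)/s\le\limsup_{s\to0^+}g(s)/s=-\omega<0$;
\item $\int_1^\infty g^*(s)s^{-3}\,ds<\infty$ if $N=3$, and $g^*(s)=o(e^{\eps s})$ as $s\to\infty$ for all $\eps>0$ if $N=2$;
\item $G(\zeta)>0$ for some $\zeta>0$.
\end{enumerate}
When nonradial solutions are involved, we replace (g3) by the usual stronger condition
\begin{enumerate}[label=(g3$'$)]
\item $|g(s)|\le C(s+s^{p-1})$ for some $p>2$, with $p<3$ if $N=3$.
\end{enumerate}
For $u\in\C$ put $g(u)=g(|u|)u/|u|$ and $G(u)=G(|u|)$. A \emph{weak solution} of \eqref{P} is a function $u\in\Ha$ such that $Q_\alpha(u,v)=\int g(u)\bar v\,dx$ for all $v\in\Ha$. The energy and its radial mountain pass level are
\begin{gather*}
I(u)=\frac12Q_\alpha(u)-\int_{\RN}G(u)\,dx,\\
\sigma=\inf\Big\{\max_{[0,1]}I\circ\gamma:\ \gamma\in C\big([0,1],H^1_{\alpha,\rm rad}(\RN)\big),\ \gamma(0)=0,\ I(\gamma(1))<0\Big\}.
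\end{gather*}
Let $m$ be the infimum of $I$ over all nontrivial weak solutions. A nontrivial weak solution with energy $m$ is a \emph{ground state}.

For $g(s)=-\omega s+s^{p-1}$ with $\omega>\omega_\alpha$, ground states were found in \cite{ABCT2,ABCT3,FGI}. For the same $g$, Boni, Noja and Scandone \cite{BNS} obtained infinitely many radial solutions. Using the uniqueness theorem of \cite{Fuk}, they deduced the existence of radial nodal solutions for $N=2$, and they left the case $N=3$ open. Sign-changing multi-peak solutions appear in \cite{dPR}.

General nonlinearities were studied by Pomponio and Watanabe, under (g1), (g2), (g3$'$) and $\omega>\omega_\alpha$. In \cite[Theorems 1.3 and 1.4]{PW1} they found one singular solution. They assumed (g4) if $N=3$ and $\alpha>0$, and the Ambrosetti--Rabinowitz condition in all other cases. Very recently \cite{PW2}, for $N=3$ and $\alpha>0$, they found a solution of least energy among the radial ones. Assuming also that $g(s)+\omega s$ is nondecreasing, they proved that ground states exist and are positive and radial.

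Our first result removes the Ambrosetti--Rabinowitz condition for all $N$ and $\alpha$, and gives solutions in every nodal class. Let $\cS_k$ be the set of nontrivial real radial weak solutions with exactly $k$ zeros in $0<r<\infty$. We call $k$ \emph{admissible} if $k\ge1$, or if $k=0$ and $\omega>\omega_\alpha$.

\begin{theorem}\label{T1}
Let $N\in\{2,3\}$ and $\alpha\in\R$. Assume {\rm(g1)--(g4)}.
\begin{enumerate}
\item If $\omega>\omega_\alpha$, then \eqref{P} has a positive, radially nonincreasing weak solution $u_0$ with $q(u_0)>0$ and $I(u_0)=\sigma>0$.
\item For every $k\ge1$ there is $u_k\in\cS_k$ with $q(u_k)>0$, and $I(u_k)\to\infty$ as $k\to\infty$.
\item For admissible $k$ and $b\in\R$, the set $\{u\in\cS_k:I(u)\le b\}$ is compact in $\Ha$. In particular, $I$ attains its minimum on $\cS_k$.
\end{enumerate}
Every element of $\cS_k$ has nonzero charge, satisfies \eqref{bc} and decays exponentially.
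\end{theorem}

\begin{remark}
Condition {\rm(g4)} is necessary for the existence of a radial nodal solution: by Lemma \ref{ode}(i), $G(u)>0$ at each of its critical points. Part (ii) does not require $\omega>\omega_\alpha$, but part (i) does. Indeed, if $g(s)=-\omega s+s^{p-1}$ and $0<\omega\le\omega_\alpha$, testing with $\cg_{\omega_\alpha}$ excludes positive solutions.
\end{remark}

For ground states, the answer depends on the spectrum. When $-\Delta_\alpha\ge0$, the monotonicity assumption of \cite{PW2} is not needed for existence.

\begin{theorem}\label{T2}
Let $N=3$ and $\alpha\ge0$. Assume {\rm(g1), (g2), (g3$'$), (g4)}. Then $m=\sigma$, so that $u_0$ is a ground state.

Suppose also that for every $M$ there is $\Lambda$ such that $g(s)+\Lambda s$ is nondecreasing on $[0,M]$, as is the case for locally Lipschitz $g$. Then every ground state is positive and radially decreasing, up to a constant phase.
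\end{theorem}

In all the remaining cases, the Berestycki--Lions conditions alone do not imply the existence of a ground state.

\begin{theorem}\label{T3}
Let $N=2$ and $\alpha\in\R$, or $N=3$ and $\alpha<0$.
\begin{enumerate}
\item Assume {\rm(g1), (g2), (g3$'$), (g4)} and $\omega>\omega_\alpha$. If $\ell=\lim_{s\to\infty}g(s)/s$ exists in $[-\infty,\infty]$ and $\ell\ne-\omega_\alpha$, then a ground state exists, and every ground state has nonzero charge.
\item There is a smooth $g$ satisfying {\rm(g1), (g2), (g3$'$), (g4)}, with $\omega>\omega_\alpha$ and $\ell=-\omega_\alpha$, for which $I$ is unbounded from below on the real radial solutions. Thus $m=-\infty$.
\end{enumerate}
\end{theorem}

We make no claim on the sign or the symmetry of the ground states in Theorem \ref{T3}(i).

Let us describe the method. The Pohozaev identity of \cite{PW1} can be written as
\begin{equation}\label{poh}
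N\,I(u)=Q_\beta(u),\qquad \beta=\frac\alpha2\quad(N=3),\qquad \beta=\alpha+\frac1{4\pi}\quad(N=2).
\end{equation}
If $\omega_\alpha>0$, then $Q_\beta$ is indefinite, and \eqref{poh} does not turn an energy bound into a bound on the solution. We show that a bound on the energy \emph{and on the number of nodes} is enough. We therefore need a minimax scheme that controls the number of nodes. The use of a deformation that does not increase this number, together with a Borsuk--Ulam argument, goes back to \cite{CMT,WW}. Our deformation is a single step of a convex splitting scheme, a device known in numerical analysis \cite{Eyre}. We combine it with the monotonicity trick of Struwe and Jeanjean \cite{J,S}. The example in Theorem \ref{T3}(ii) rests on a solvability condition of Landesman--Lazer type \cite{LL}.

Section \ref{s2} contains preliminaries, and Section \ref{s3} the a priori estimate. The minimax scheme is set up in Section \ref{s4} and yields Theorem \ref{T1} in Section \ref{s5}. Section \ref{s6} proves Theorems \ref{T2} and \ref{T3}(i), and Section \ref{s7} proves Theorem \ref{T3}(ii).

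\section{Functional setting}\label{s2}

From now on (g1)--(g4) hold. Fix $\omega_1\in(0,\omega)$, with $\omega_1>\omega_\alpha$ if $\omega>\omega_\alpha$. Fix $\delta>0$ and $K>\max\{\omega_1,\omega_\alpha\}$ such that $-Ks\le g(s)\le-\omega_1s$ on $[0,2\delta]$. We use the Hilbert norm
\[
\|u\|^2=Q_\alpha(u)+K\|u\|_2^2
\]
and denote by $X$ the space of real radial functions in $\Ha$. Radial functions are identified with their profiles, and $u^\sharp(r)$ is the mean of $u$ over $\partial B_r$.

\begin{lemma}\label{local}
Let $r>0$ and $\chi_r=(\Gamma-\Gamma(r))^+$. A function $u$ belongs to $\Ha$ and has charge $q$ if and only if $\phi=u-q\chi_r\in H^1(\RN)$. In this case, for every $\alpha\in\R$,
\begin{equation}\label{Qloc}
Q_\alpha(u)=\|\nabla\phi\|_2^2+(\alpha+\Gamma(r))|q|^2-2\re\big(\bar q\,u^\sharp(r)\big).
\end{equation}
\end{lemma}

\begin{proof}
The function $\psi=\cg_\lambda-\chi_r$ is continuous and belongs to $H^1$, which gives the first claim. It satisfies $\int\nabla v\cdot\nabla\psi=v^\sharp(r)-\lambda\int v\cg_\lambda$ for $v\in H^1$. Since $\phi=\phi_\lambda+q\psi$ and $u^\sharp(r)=\phi^\sharp(r)$,
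\[
\|\nabla\phi\|_2^2-2\re\big(\bar qu^\sharp(r)\big)=\|\nabla\phi_\lambda\|_2^2-2\lambda\re\Big(\bar q\int\phi_\lambda\cg_\lambda\Big)-|q|^2\Big(\psi(r)+\lambda\int\psi\cg_\lambda\Big).
\]
Green's formula in $B_r$ gives $\Gamma(r)-\xi_\lambda=\psi(0)=\psi(r)-\lambda\int\chi_r\cg_\lambda$. So the last bracket equals $\Gamma(r)-\xi_\lambda+\lambda\|\cg_\lambda\|_2^2$, and \eqref{Qloc} follows.
\end{proof}

We record some consequences. For fixed $r$, the norm $\|u\|$ is equivalent to $\|\phi\|_{H^1}+|q|$. By polarization,
\begin{equation}\label{Qchi}
Q_\alpha(u,\chi_r)=(\alpha+\Gamma(r))q(u)-u^\sharp(r).
\end{equation}
Taking $r<z$ in \eqref{Qloc}, we see that
\begin{equation}\label{cut}
u\in X,\ u(z)=0\quad\Longrightarrow\quad u\mathbf 1_{(0,z)}\text{ and }u\mathbf 1_{(z,\infty)}\text{ are orthogonal elements of }X.
\end{equation}
Let $\Theta(r)=1/r$ if $N=3$ and $\Theta(r)=1+|\log r|$ if $N=2$. The radial lemma \cite{Str} and the Cauchy--Schwarz inequality, applied to $\phi$, give for radial $u$
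\begin{equation}\label{rad}
\begin{gathered}
|u(r)-q(u)\Gamma(r)|\le C\|u\|\Theta(r)^{1/2},\qquad |u(r)|\le C\|u\|\Theta(r)\qquad(r\le1),\\
|u(r)|\le C\|u\|r^{-(N-1)/2}\qquad(r\ge1).
\end{gathered}
\end{equation}
For $\lambda>\omega_\alpha$, the resolvent $(-\Delta_\alpha+\lambda)^{-1}$ has the positive kernel $\cg_\lambda(x-y)+(\alpha+\xi_\lambda)^{-1}\cg_\lambda(x)\cg_\lambda(y)$. Hence, by the Beurling--Deny criterion \cite[Theorem XIII.50]{RS},
\begin{equation}\label{BD}
|u|\in\Ha\quad\text{and}\quad Q_\alpha(|u|)\le Q_\alpha(u)\qquad\text{for all }u\in\Ha.
\end{equation}

Let $h(s)=Ks+h_1(s)$, where $h_1=0$ on $[0,\delta]$, $h_1(2^j\delta)=g^*(2^{j+1}\delta)$ for $j\ge1$, and $h_1$ is affine in between. Then $h$ is increasing and locally Lipschitz, and $|g(s)|\le h(s)\le Ks+g^*(4s)$. By (g3),
\begin{equation}\label{dom}
\Theta\,h(M\Theta)\in L^1(B_1)\qquad\text{for every }M>0.
\end{equation}
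Let $\cF$ be the set of odd $f\in C(\R)$ with $|f|\le h$ on $[0,\infty)$ and $f(s)\le-\omega_1s$ on $[0,\delta]$. It is convex and contains $g$ and $s\mapsto-Ks$. For $f\in\cF$ we write $F(s)=\int_0^sf$ and $I_f(u)=\frac12Q_\alpha(u)-\int F(u)$. With $H(u)=2\int_{\{|u|>\delta\}}|u|h(|u|)\,dx$, we have
\begin{equation}\label{fH}
\int f(u)u\le-\omega_1\|u\|_2^2+H(u),\qquad \int F(u)\le-\frac{\omega_1}2\|u\|_2^2+H(u).
\end{equation}

\begin{lemma}\label{conv}\
\begin{enumerate}
\item If $u$ is radial and $\|u\|\le M$, then $\int h(|u|)|v|\le C_M\|v\|$ for all $v\in\Ha$.
\item Let $f_n\in\cF$ converge locally uniformly to $f$. Let $u_n\weakto u$ in $X$ and $u_n\to u$ in $L^2$. Then $\int F_n(u_n)\to\int F(u)$, $\int f_n(u_n)u_n\to\int f(u)u$, and $\int f_n(u_n)v\to\int f(u)v$ for $v\in X$.
\item If $u_n\weakto0$ in $X$, then $H(u_n)\to0$. For small $u\in X$, $H(u)\le C\|u\|^3$.
\end{enumerate}
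\end{lemma}

\begin{proof}
On $B_1$ we have $|v|^\sharp\le C\|v\|\Theta$, so \eqref{rad} and \eqref{dom} provide an integrable majorant for all these integrands. Outside $B_1$ we have $h(|u|)\le C_M|u|$, and the set $\{|u|>\delta\}$ lies in a ball depending only on $M$. Weak convergence in $X$ implies pointwise convergence on $(0,\infty)$. This proves everything but the last claim.

If $\eps=C\|u\|$ is small, then $\{|u|>\delta\}\subset B_1\cap\{\eps\Theta>\delta\}$. Thus $H(u)\le C\eps^3\int_\delta^\infty h(s)s^{-3}ds$ if $N=3$, and $H(u)\le C\eps^3\int_{B_1}\Theta^4h(\Theta)$ if $N=2$. Both integrals are finite by (g3).
\end{proof}

We call $u\in X\setminus\{0\}$ an \emph{$f$-solution} if $Q_\alpha(u,v)=\int f(u)v$ for all $v\in X$. A $g$-solution is a weak solution of \eqref{P}, because for radial $u$ both sides of the weak formulation depend only on $v^\sharp$.

\section{Properties of radial solutions}\label{s3}

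We begin with the classical energy method for the equation
\begin{equation}\label{ODE}
u''+\frac{N-1}ru'+f(u)=0,\qquad r>0.
\end{equation}

\begin{lemma}\label{ode}
Let $f\in\cF$, and let $u\not\equiv0$ solve \eqref{ODE} with $u(\infty)=0$. Put $E=\frac12u'^2+F(u)$.
\begin{enumerate}
\item $E(r)=(N-1)\int_r^\infty u'(t)^2t^{-1}dt>0$. In particular, the zeros of $u$ are simple and $u'^2\ge2F^-(u)$.
\item If $|u|\le\delta$ on $[R,\infty)$, then $0<|u(r)|\le\delta e^{-\sqrt{\omega_1}(r-R)}$ for $r\ge R$.
\item On an interval without zeros, $|u|$ is monotone, or first nondecreasing and then nonincreasing.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have $E'=-(N-1)u'^2/r$. Since $u'\to0$ along a sequence, $E(\infty)=0$. If $E(r)=0$, then $u=0$ on $[r,\infty)$. As $|f(s)|\le K|s|$ near $0$, Gronwall's lemma then gives $u\equiv0$.

(ii) On $[R,\infty)$ we have $u'^2>-2F(u)\ge\omega_1u^2$. So $u$ is strictly monotone there, and $|u|'\le-\sqrt{\omega_1}|u|$.

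(iii) Otherwise there are $t<t_1$ with $u'(t)=0$ and $0<|u(t)|<|u(t_1)|$. Choose $t_2>t_1$ with $|u(t_2)|=|u(t)|$. Then $E(t_2)\ge F(u(t))=E(t)$. By (i), $u$ is constant on $[t,t_2]$, a contradiction.
\end{proof}

\begin{lemma}\label{origin}
Let $f\in\cF$ and let $u$ be an $f$-solution with charge $q$. Then $u$ solves \eqref{ODE}, $q\neq0$, and $u$ has finitely many zeros. Moreover \eqref{bc} holds and $NI_f(u)=Q_\beta(u)$, with $\beta$ as in \eqref{poh}.
\end{lemma}

\begin{proof}
Testing with $\chi_r$, using \eqref{Qchi} and differentiating, we get
\begin{equation}\label{volt}
u(r)=q(\Gamma(r)+\alpha)-\int_{B_r}f(u)\chi_r\,dx,\qquad
u'(r)=\Gamma'(r)\Big(q+\int_{B_r}f(u)\,dx\Big).
\end{equation}
This implies \eqref{ODE}. Since $f(u)\Gamma\in L^1(B_1)$, it also implies $u-q\Gamma\to\alpha q$ at $0$, which is \eqref{bc}.

If $q=0$, then $u(0^+)=0$, and \eqref{volt} gives $\sup_{(0,r)}|u|\le Cr^2\sup_{(0,r)}|u|$ for small $r$. Then $u=0$ near $0$, against Lemma \ref{ode}(i). So $q\ne0$, and $u$ has no zeros near $0$. By Lemma \ref{ode} it has finitely many zeros.

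The function $P=r^NE+\frac{N-2}2r^{N-1}uu'$ satisfies
\[
P'=r^{N-1}\Big(NF(u)-\frac{N-2}2f(u)u\Big),
\]
and $P\to0$ along a sequence $r\to\infty$ by exponential decay. Since $F(u)\in L^1$, there is a sequence $r\to0$ along which $r^NF(u)\to0$. Along it, \eqref{volt} gives $P\to q^2/(8\pi^2)$ if $N=2$. If $N=3$, then $(ru)'=\alpha q-\int_{B_r}f(u)\Gamma$, so $P=r^3F(u)+\frac12r^2u'(ru)'\to-\alpha q^2/(8\pi)$. Therefore
\[
2\int F(u)=-\frac{q^2}{4\pi}\quad(N=2),\qquad 3\int F(u)-\frac12\int f(u)u=\frac{\alpha q^2}2\quad(N=3).
\]
As $\int f(u)u=Q_\alpha(u)$, the last claim follows.
\end{proof}

\begin{lemma}\label{comp}
Let $k$ be admissible, and let $f_n\in\cF$ converge locally uniformly to $f$. Let $u_n$ be $f_n$-solutions with exactly $k$ zeros, bounded in $X$. Then a subsequence converges in $X$ to an $f$-solution $u$ with exactly $k$ zeros, and $I_{f_n}(u_n)\to I_f(u)$.
\end{lemma}

\begin{proof}
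We may assume $u_n\weakto u$. By \eqref{rad} and Lemma \ref{ode}(ii), outside a fixed ball the $u_n$ have no zeros and decay at a uniform exponential rate. So $u_n\to u$ in $L^2$. By Lemma \ref{conv}(ii), $u$ solves the limit equation and $Q_\alpha(u_n)=\int f_n(u_n)u_n\to Q_\alpha(u)$. Hence $u_n\to u$ in $X$, and the energies converge.

If $k=0$, let $v_n=u_n$. If $k\ge1$, let $v_n=u_n\mathbf 1_{(z_n,\infty)}\in H^1$, where $z_n$ is a zero of $u_n$. In both cases, testing with $v_n$ and using \eqref{cut} and \eqref{fH},
\[
c\|v_n\|^2\le Q_\alpha(v_n)+\omega_1\|v_n\|_2^2\le H(v_n).
\]
By Lemma \ref{conv}(iii), $\|u_n\|\ge\|v_n\|\ge c>0$. Thus $u\ne0$, and $q(u_n)\to q(u)\ne0$. By \eqref{rad}, for large $n$ the $u_n$ have no zeros in a fixed neighbourhood of $0$. Finally, $u_n\to u$ in $C^1_{\rm loc}(0,\infty)$ by \eqref{ODE}, and the zeros of $u$ are simple. So $u$ has exactly $k$ zeros.
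\end{proof}

We come to the a priori estimate. For $\tau\ge1$ let
\[
g_\tau(s)=\frac{g(s)+Ks}\tau-Ks,
\]
which belongs to $\cF$, and let $G_\tau$ be its primitive. Fix $\tau_0\in(1,2]$ such that $G_\tau(\zeta)\ge G(\zeta)/2$ for $1\le\tau\le\tau_0$.

\begin{proposition}\label{apriori}
For all $k\ge0$ and $b>0$ there is $C$ with the following property. If $\tau\in[1,\tau_0]$ and $u$ is a $g_\tau$-solution with at most $k$ zeros and $I_{g_\tau}(u)\le b$, then $\|u\|\le C$.
\end{proposition}

\begin{proof}
All constants below are independent of $u$ and $\tau$. Fix $r_0$ with $\beta+\Gamma(r_0)\ge2$, write $u=\phi+q\chi_{r_0}$, and put $M=|u(r_0)|$. Lemmas \ref{local} and \ref{origin} give
\begin{equation}\label{a1}
\|\nabla\phi\|_2^2+q^2\le Nb+M^2 .
\end{equation}
Since $q\ne0$, the function $|u|$ takes every positive value. For $s>0$ define
\[
\rho(s)=\max\{r:|u(r)|=s\},\qquad D(s)=\int_{\rho(s)}^\infty u'^2\,dr,\qquad \Psi(s)=\int_0^s\sqrt{G^-(t)}\,dt .
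\]
The function $\rho$ is decreasing, and $\frac12G^-(t)\le G_\tau^-(t)\le G^-(t)+\frac K2t^2$. On $(\rho(s),\infty)$, Lemma \ref{ode} gives
\[
2G_\tau^-(u)\le u'^2\le2E(\rho(s))+2G_\tau^-(u),
\]
and $|u|$ has at most $2k+2$ intervals of monotonicity there. Changing variables on these intervals, and using Lemma \ref{ode}(i) once more, we obtain
\begin{equation}\label{a2}
\Psi(s)\le D(s)\le C\Big(s\sqrt{E(\rho(s))}+\Psi(s)+s^2\Big),\qquad \rho(s)E(\rho(s))\le2D(s).
\end{equation}
Since $E(\rho(\zeta))\ge G(\zeta)/2$, the choice $s=\zeta$ yields
\begin{equation}\label{a3}
\rho(\zeta)\le C .
\end{equation}

\smallskip\noindent\textbf{Step 1.} We bound $M$, distinguishing two cases that depend only on $g$.

\smallskip\noindent\textbf{Case 1:} $\Psi(s)/s^2\to\infty$ as $s\to\infty$. If $M>0$, then $\rho(M)\ge r_0$. Since $\phi=u$ outside $B_{r_0}$, \eqref{a1} and \eqref{a2} give
\[
\Psi(M)\le D(M)\le C\|\nabla\phi\|_2^2\le C(1+M^2).
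\]
Hence $M\le C$.

\smallskip\noindent\textbf{Case 2:} $\liminf_{s\to\infty}\Psi(s)/s^2<\infty$. Fix a sequence with $s_1\ge2\zeta$, $s_{j+1}\ge2s_j$ and $\Psi(s_j)\le Cs_j^2$. Suppose $s_j\le M$. Then $\rho(s_j)\ge r_0$, and \eqref{a2} gives $D(s_j)\le C(s_j\sqrt{D(s_j)}+s_j^2)$. So $D(s_j)\le Cs_j^2$, with $C$ independent of $j$. By the Cauchy--Schwarz inequality,
\[
\frac{s_j^2}4\le\big(\rho(s_j/2)-\rho(s_j)\big)D(s_j).
\]
Thus the interval $(\rho(s_j),\rho(s_j/2))$ has length at least $c>0$. These intervals are disjoint and lie in $(0,\rho(\zeta))$. By \eqref{a3}, the number of indices with $s_j\le M$ is bounded. Hence $M\le C$.

\smallskip\noindent\textbf{Step 2.} By \eqref{a1} and Poincar\'e's inequality, $q$ and $\|\nabla\phi\|_2$ are bounded, and $\phi$ is bounded in $L^2$ on each fixed ball. If $\rho(\delta)\ge r_0$, then
\[
\rho(\delta)^{N-1}\Psi(\delta)\le\rho(\delta)^{N-1}D(\delta)\le\|\nabla\phi\|_2^2 .
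\]
As $\Psi(\delta)>0$, we get $\rho(\delta)\le C$. Lemma \ref{ode}(ii) now bounds the rest of $\|\phi\|_2$.
\end{proof}

\section{Variational setting}\label{s4}

For $n>\delta$, choose a polynomial $\pi_n$ with $g-\frac2n\le\pi_n\le g-\frac1n$ on $[0,n]$. Let $f_n$ be the odd function that equals $\max\{\pi_n,-h\}$ on $[0,n]$ and is constant on $[n,\infty)$. Then $f_n\in\cF$ is globally Lipschitz, $f_n\le g$ on $[0,n]$, and $f_n\to g$ locally uniformly. We have
\begin{equation}\label{approx}
\begin{aligned}
&I_{f_n}\to I&&\text{uniformly on compact subsets of }X,\\
&I_{f_n}\ge I-o(1)&&\text{uniformly on bounded subsets of }X.
\end{aligned}
\end{equation}
The first line follows from Lemma \ref{conv}(ii). The second holds because $F_n\le G$ on $[0,n]$, while $\int_{\{|u|>n\}}|u|h(|u|)\to0$ uniformly on bounded sets by \eqref{rad} and \eqref{dom}.

The function $p_n(s)=f_n(s)+Ks$ vanishes on $[-\delta_n,\delta_n]$ for some $\delta_n\in(0,\delta)$. By \eqref{rad} there is $L_n$ such that $|u|\le\delta_n$ on $[L_n,\infty)$ whenever $u\in X$ and $\|u\|\le n$. With $P_n(s)=\int_0^sp_n$, we define
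\[
J_{n,\tau}(u)=\frac\tau2\|u\|^2-\int_{B_{L_n}}P_n(u)\,dx,\qquad u\in X,\quad\tau\ge1 .
\]
Then
\begin{equation}\label{JI}
J_{n,\tau}(u)=I_{f_n}(u)+\frac{\tau-1}2\|u\|^2\qquad\text{if }\|u\|\le n.
\end{equation}

For $u\in X$, let $Z(u)$ be the number of sign changes of $u$, that is, the supremum of the $j\ge0$ for which there are $0<r_0<\dots<r_j$ with $u(r_{i-1})u(r_i)<0$ for $1\le i\le j$. A \emph{nodal interval} of $u$ is a component of $\{r>0:u(r)\neq0\}$.

Fix $\Lambda_n>\operatorname{Lip}(p_n)$, and let $[\cdot,\cdot]$ be the inner product on $X$ with $[u,u]=\tau\|u\|^2+\Lambda_n\int_{B_{L_n}}u^2$. Define $T=T_{n,\tau}:X\to X$ by
\begin{equation}\label{Tdef}
[Tu,v]=\int_{B_{L_n}}\big(p_n(u)+\Lambda_nu\big)v\,dx\qquad\text{for all }v\in X.
\end{equation}
The map $T$ is odd and continuous. It is compact, because $X$ embeds compactly in $L^2(B_{L_n})$. Its fixed points are the critical points of $J_{n,\tau}$.

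\begin{lemma}\label{T}
For $u\in X$ we have $J_{n,\tau}(Tu)\le J_{n,\tau}(u)-\frac12\|u-Tu\|^2$ and $Z(Tu)\le Z(u)$. Moreover, every nodal interval of $Tu$ meets $(0,L_n)$.
\end{lemma}

\begin{proof}
We have $J_{n,\tau}(u)=\frac12[u,u]-\Phi(u)$, where $\Phi$ is convex and $\Phi'(u)v=[Tu,v]$. Hence
\[
J_{n,\tau}(Tu)-J_{n,\tau}(u)\le\tfrac12[Tu,Tu]-\tfrac12[u,u]-[Tu,Tu-u]=-\tfrac12[Tu-u,Tu-u].
\]
Let $A$ be a nodal interval of $Tu$ and $v=(Tu)\mathbf 1_A$. By \eqref{cut}, $v\in X$ and $[Tu,v]=[v,v]>0$. Since $p_n(s)+\Lambda_ns$ has the sign of $s$, \eqref{Tdef} shows that $u\,Tu>0$ somewhere in $A\cap(0,L_n)$. This proves the other two claims.
\end{proof}

Let $\cg=\cg_{\omega_\alpha}$ if $\omega_\alpha>0$, and $\cg=\cg_1$ otherwise. Set $Y_0=X$ and
\[
Y_k=\Big\{u\in X:\ \int u\,\cg\,e^{-j|x|}dx=0\ \text{ for }0\le j<k\Big\}.
\]

\begin{lemma}\label{link}
Every $u\in Y_k\setminus\{0\}$ has $Z(u)\ge k$. Moreover, there are $c_0>0$ and, for admissible $k$, numbers $d_k>0$ with $d_k\to\infty$, such that
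\[
J_{n,\tau}(u)\ge c_0\|u\|^2\qquad\text{for all }n,\ \tau\ge1\text{ and }u\in Y_k\text{ with }\|u\|\le d_k .
\]
\end{lemma}

\begin{proof}
If $Z(u)=j<k$, there are $r_1,\dots,r_j$ such that $u(r)\prod_{i}(e^{-r}-e^{-r_i})$ does not change sign. For $u\in Y_k$, the integral of this function against $\cg$ vanishes, so $u=0$.

Since $Q_\alpha\ge0$ on $Y_1$, there is $c_0>0$ such that $Q_\alpha(u)+\omega_1\|u\|_2^2\ge4c_0\|u\|^2$ on $Y_k$ for all admissible $k$. The pointwise bound behind \eqref{fH}, together with $K>\omega_1$, gives $J_{n,\tau}(u)\ge2c_0\|u\|^2-H(u)$ on $Y_k$.

By Lemma \ref{conv}(iii), $H(u)\le c_0\|u\|^2$ near $0$. Given $d>0$, the same inequality holds on $Y_k\cap\{\|u\|\le d\}$ for all large $k$. Otherwise there would be a bounded sequence $v_k\in Y_k$ with $H(v_k)\ge c>0$. But $\bigcap_kY_k=\{0\}$ by the Weierstrass theorem in the variable $e^{-r}$. So $v_k\weakto0$, and $H(v_k)\to0$.
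\end{proof}

Let $\D$ be the closed unit ball of $\R^{k+1}$. The first part of the next lemma is a variant of a construction in \cite[Part II]{BL}.

\begin{lemma}\label{test}
For every $k\ge0$ there is an odd $\gamma_*\in C(\D,X)$ with $Z\circ\gamma_*\le k$ on $\D$ and $I\circ\gamma_*<0$ on $\partial\D$. If $k=0$ and $\eta>0$, we can also require $\max I\circ\gamma_*\le\sigma+\eta$.
\end{lemma}

\begin{proof}
For $y\in\partial\D$, let $v_y\in H^1$ be the truncation at $\pm\zeta$ of $M(1-r)^+\sum_{j=0}^ky_jr^j$. The map $y\mapsto v_y$ is odd and continuous, and $Z(v_y)\le k$. As $M\to\infty$, the measure of $B_1\cap\{|v_y|<\zeta\}$ tends to $0$, uniformly in $y$ by compactness. Fix $M$ such that $\int G(v_y)\ge c>0$ for all $y$. Since
\[
I(v_y(\cdot/t))=\frac{t^{N-2}}2\|\nabla v_y\|_2^2-t^N\int G(v_y),
\]
we can take $\gamma_*(y)=|y|\,v_{y/|y|}(\cdot/t)$ with $t$ large.

For $k=0$, take a path $\gamma$ as in the definition of $\sigma$ with $\max I\circ\gamma\le\sigma+\eta/2$, and a partition $\{t_i\}$ of $[0,1]$. Let $\gamma_*$ be the odd extension of the polygonal path through the points $|\gamma(t_i)|$. If $v$ lies on the $i$-th segment, then \eqref{BD} and Lemma \ref{conv}(i) give
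\[
\|v\|\le\max\{\|\gamma(t_i)\|,\|\gamma(t_{i+1})\|\},\qquad I(v)\le I(\gamma(t_i))+C\|\gamma(t_{i+1})-\gamma(t_i)\|.
\]
Also $I(|\gamma(1)|)\le I(\gamma(1))<0$. It suffices to take the partition fine enough.
\end{proof}

\section{Existence of radial solutions}\label{s5}

\begin{proposition}\label{exist}
Let $k$ be admissible, let $\gamma_*$ be as in Lemma \ref{test}, and put $b=\max I\circ\gamma_*$. Then there is $u\in\cS_k$ with $c_0d_k^2\le I(u)\le b$. If $k=0$, then also $I(u)\ge\sigma$.
\end{proposition}

\begin{proof}
Define
\begin{align*}
\cA_{n,\tau}&=\big\{\gamma\in C(\D,X):\ \gamma\text{ is odd},\ Z\circ\gamma\le k\text{ on }\D,\ J_{n,\tau}\circ\gamma<0\text{ on }\partial\D\big\},\\
c_n(\tau)&=\inf_{\gamma\in\cA_{n,\tau}}\ \sup\big\{J_{n,\tau}(u):\ u\in\gamma(\D),\ Z(u)=k\big\}.
\end{align*}
The classes $\cA_{n,\tau}$ shrink as $\tau$ grows, so $c_n$ is nondecreasing. Fix a small $\eps>0$ with $1+2\eps\le\tau_0$. By \eqref{approx} and \eqref{JI}, for large $n$ and $\tau\le1+2\eps$ we have $\gamma_*\in\cA_{n,\tau}$ and $c_n(\tau)\le b+C\eps$.

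\smallskip\noindent\textbf{Step 1.} We show that the supremum is over a nonempty set and that $c_n(\tau)\ge c_0d_k^2$.

Let $\gamma\in\cA_{n,\tau}$. The set $O=\{y\in\operatorname{int}\D:\|\gamma(y)\|<d_k\}$ is a symmetric open neighbourhood of $0$. By the Borsuk--Ulam theorem there is $y\in\partial O$ with $\gamma(y)\in Y_k$. Lemma \ref{link} gives $J_{n,\tau}(\gamma(y))\ge0$, so $y\notin\partial\D$. Hence $\|\gamma(y)\|=d_k$, $Z(\gamma(y))=k$ and $J_{n,\tau}(\gamma(y))\ge c_0d_k^2$.

\smallskip\noindent\textbf{Step 2.} If $k=0$, we show that $c_n(1+\eps)\ge\sigma-o(1)$ as $n\to\infty$.

Write $J=J_{n,1+\eps}$, and choose $d>0$ with $\eps d^2/2\ge\sigma$. By \eqref{approx} and \eqref{JI}, there are $\eta_n\to0$ such that
\[
J(u)\ge I(u)+\frac\eps2\|u\|^2-\eta_n\qquad\text{for }\|u\|\le d .
\]
Let $\gamma\in\cA_{n,1+\eps}$. Let $t_1$ be the first $t\in[0,1]$ with $\|\gamma(t)\|=d$, or $t_1=1$ if there is none. If $I(\gamma(t_1))<0$, then $\max_{[0,t_1]}I\circ\gamma\ge\sigma$, so $\max J\circ\gamma\ge\sigma-\eta_n$. If $I(\gamma(t_1))\ge0$ and $\|\gamma(t_1)\|=d$, then $J(\gamma(t_1))\ge\sigma-\eta_n$. In the remaining case $t_1=1$ and $\frac\eps2\|\gamma(1)\|^2<\eta_n$. This is impossible for large $n$, since $\|\gamma(1)\|>d_0$ by Lemma \ref{link}.

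\smallskip\noindent\textbf{Step 3.} We solve the approximate problem.

Fix a large $n$. By monotonicity, $c_n$ is differentiable at some $\tau=\tau_n\in(1+\eps,1+2\eps)$ with $c_n'(\tau)\le C/\eps$, where $C$ does not depend on $n$. Let $t_j\downarrow0$. Choose $\gamma_j\in\cA_{n,\tau+t_j}$ for which the supremum in the definition of $c_n(\tau+t_j)$ is at most $c_n(\tau+t_j)+t_j$.

Let $T=T_{n,\tau}$. By Lemma \ref{T}, $T\circ\gamma_j\in\cA_{n,\tau}$. So there is $v_j\in\gamma_j(\D)$ with $Z(Tv_j)=k$ and $J_{n,\tau}(Tv_j)\ge c_n(\tau)-t_j$. Lemma \ref{T} then gives $Z(v_j)=k$ and
\[
c_n(\tau)-t_j+\frac12\|v_j-Tv_j\|^2+\frac{t_j}2\|v_j\|^2\le J_{n,\tau+t_j}(v_j)\le c_n(\tau+t_j)+t_j .
\]
It follows that
\[
\limsup_j\|v_j\|^2\le2c_n'(\tau)+4,\qquad v_j-Tv_j\to0,\qquad J_{n,\tau}(v_j)\to c_n(\tau).
\]
As $T$ is compact, a subsequence of $v_j$ converges to a fixed point $w_n$ of $T$, with $\|w_n\|^2\le C/\eps$ and $J_{n,\tau}(w_n)=c_n(\tau)>0$. For large $n$ we have $\|w_n\|\le n$, so $p_n(w_n)=0$ outside $B_{L_n}$. Thus $w_n$ is an $\hat f_n$-solution, where
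\[
\hat f_n(s)=\frac{p_n(s)}{\tau_n}-Ks\in\cF,\qquad I_{\hat f_n}(w_n)=\frac{c_n(\tau_n)}{\tau_n}.
\]

We count its zeros. By Lemma \ref{ode} they are simple and lie in $(0,L_n)$. Since $q(w_n)\neq0$, \eqref{rad} shows that for large $j$ the functions $Tv_j$ have no zeros in a fixed neighbourhood of $0$. By \eqref{Tdef}, $\Delta(Tv_j)$ converges in $L^2$ away from the origin, so $Tv_j\to w_n$ in $C^1_{\rm loc}(0,\infty)$. By the last claim of Lemma \ref{T}, the restriction of $Tv_j$ to $(0,L_n)$ has exactly $k$ sign changes. Therefore $w_n$ has exactly $k$ zeros.

\smallskip\noindent\textbf{Step 4.} We pass to the limit.

Along a subsequence, $\tau_n\to\tau_\eps\in[1+\eps,1+2\eps]$. Lemma \ref{comp} yields a $g_{\tau_\eps}$-solution $u^\eps$ with $k$ zeros and energy between $c_0d_k^2/(1+2\eps)$ and $b+C\eps$. If $k=0$, its energy is at least $\sigma/(1+2\eps)$ by Step 2. By Proposition \ref{apriori}, $u^\eps$ stays bounded as $\eps\to0$. A second application of Lemma \ref{comp} concludes the proof.
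\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
The final assertion follows from Lemmas \ref{ode} and \ref{origin}. Part (iii) follows from Proposition \ref{apriori} and Lemma \ref{comp}. Part (ii) follows from Proposition \ref{exist}, after a change of sign if necessary.

For (i), Lemma \ref{test} and Proposition \ref{exist} give, for every $\eta>0$, an element of $\cS_0$ with energy in $[\max\{\sigma,c_0d_0^2\},\sigma+\eta]$. By (iii) there is $u_0\in\cS_0$ with $I(u_0)=\sigma>0$, and we may take $q(u_0)>0$. Then $u_0>0$ and $u_0(0^+)=\infty$, so $u_0$ is nonincreasing by Lemma \ref{ode}(iii).
\end{proof}

\section{Existence of a ground state}\label{s6}

In this section we also assume (g3$'$) and $\omega>\omega_\alpha$. We use two results of \cite[Proposition 4.1 and Theorem 1.1]{PW1}. First, $I$ is of class $C^1$ on $\Ha$. Second, every weak solution has a regular part that is continuous at $0$, and satisfies \eqref{bc} and \eqref{poh}. By standard elliptic estimates, weak solutions are also continuous away from $0$ and vanish at infinity.

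The deformation lemma gives the following fact.
\begin{equation}\label{opt}
\parbox{0.85\textwidth}{If a path in $X$ joins $0$ to $\{I<0\}$ and the maximum of $I$ on it is $\sigma$, then it contains a $g$-solution of energy $\sigma$.}
\end{equation}
We write $u^*$ for the Schwarz rearrangement of $|u|$.

\begin{lemma}\label{gap}
Every nontrivial solution $w\in H^1(\RN,\C)$ of \eqref{free} satisfies $\frac1N\|\nabla w\|_2^2=I(w)>\sigma$.
\end{lemma}

\begin{proof}
The equality is the classical Pohozaev identity. We use the path of Jeanjean and Tanaka \cite{JT}, which consists of functions $\theta w(\cdot/t)$. If $N=3$, take $\theta=1$ and let $t$ grow from $0$. If $N=2$, then
\[
I(\theta w(\cdot/t))=\frac{\theta^2}2\|\nabla w\|_2^2-t^2\int G(\theta w),\qquad\int G(w)=0,\qquad\int g(w)\bar w=\|\nabla w\|_2^2 .
\]
In this case raise $\theta$ from $0$ to $1$ with $t$ small, then raise $t$ to $2$, then raise $\theta$ slightly above $1$, and finally let $t$ grow.

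In both cases the path joins $0$ to $\{I<0\}$ within $\{I\le I(w)\}$. This remains true when $w$ is replaced by $w^*$ along the path, so $\sigma\le I(w)$. If equality held, \eqref{opt} would give a $g$-solution with zero charge, against Lemma \ref{origin}.
\end{proof}

By Theorem \ref{T1}(i), $m\le\sigma$. A weak solution with zero charge solves \eqref{free}, so every ground state has nonzero charge.

\begin{proof}[Proof of Theorem \ref{T2}]
For $N=3$, \eqref{Qloc} gives $Q_0(v)=\|\nabla(v-q(v)\Gamma)\|_2^2$. Hence
\begin{equation}\label{scal}
I(v(\cdot/t))=\frac t2Q_0(v)+\frac{\alpha t^2}2|q(v)|^2-t^3\int G(v).
\end{equation}
Let $u$ be a nontrivial weak solution. We prove $I(u)\ge\sigma$. By Lemma \ref{gap} and a change of phase, we may assume $q=q(u)>0$. For $v=u$, \eqref{poh} says that $t=1$ is a critical point of \eqref{scal}. As $Q_0(u)>0$ and $\alpha\ge0$, it is the unique maximum point, and $\int G(u)>0$.

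By \eqref{bc}, $|u|=q(\Gamma+\alpha)+o(1)$ at the origin. Let $v$ be $|u|$ or $u^*$. As $M\to\infty$, the set $\{v\ge M\}$ lies between two balls $\{q(\Gamma+\alpha)\ge M\pm o(1)\}$. Therefore $\int_{\{v<M\}}|\nabla\Gamma|^2=M/q-\alpha+o(1)$. Also $\int\nabla\Gamma\cdot\nabla\min\{v,M\}=M$. Expanding the square, we find
\[
\int_{\{v<M\}}|\nabla(v-q\Gamma)|^2=\|\nabla\min\{v,M\}\|_2^2-qM-\alpha q^2+o(1).
\]
By \eqref{BD} and the P\'olya--Szeg\H{o} inequality, it follows that $u^*\in X$, $q(u^*)=q$, and
\begin{equation}\label{PS}
Q_0(u)-Q_0(u^*)\ge\lim_{M\to\infty}\big(\|\nabla\min\{|u|,M\}\|_2^2-\|\nabla\min\{u^*,M\}\|_2^2\big)\ge0 .
\end{equation}
Thus $\sigma\le\max_tI(u^*(\cdot/t))\le\max_tI(u(\cdot/t))=I(u)$, which proves $m=\sigma$.

Now let $u$ be a ground state, and assume the additional hypothesis. The first maximum above equals $\sigma$ and can only be attained at $t=1$. So equality holds throughout \eqref{PS}, and $u^*$ is a $g$-solution by \eqref{opt}. It is positive, since its zeros would be simple.

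Suppose $(u^*)'(r_1)=0$, and let $s=u^*(r_1)$. By monotonicity $(u^*)''(r_1)=0$, so $g(s)=0$. On $[r_1,\infty)$, the function $y=s-u^*\ge0$ satisfies $(r^2y')'\le\Lambda r^2y$ with $y(r_1)=y'(r_1)=0$. Gronwall's lemma gives $y\equiv0$, which is absurd. Hence $(u^*)'<0$.

The Brothers--Ziemer theorem \cite{BZ} states that a compactly supported $0\le y\in H^1$ is a translate of $y^*$ if $\|\nabla y\|_2=\|\nabla y^*\|_2$ and $\nabla y^*\neq0$ a.e.\ on $\{0<y^*<\sup y^*\}$. The P\'olya--Szeg\H{o} inequality holds on each range of levels separately. So equality in \eqref{PS} lets us apply this theorem to $(\min\{|u|,M\}-1/M)^+$ for all $M>1$. As $u$ is unbounded only at the origin, we get $|u|=u^*$.

Finally, $y=u^*-\re u\ge0$ is bounded and has zero charge. It solves $-\Delta_\alpha y=Vy$ weakly, where $V=g(u^*)/u^*$ is radial and $|V|\le C(1+1/r)$. By \eqref{Qchi}, $y^\sharp(r)=-\int_{B_r}Vy^\sharp\chi_r$. As in Lemma \ref{origin}, $y^\sharp$ vanishes near $0$. It solves a linear differential equation, so it vanishes everywhere. Thus $\re u=|u|$, that is, $u=u^*$.
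\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}(i)]
Let $u_n$ be nontrivial weak solutions with $\sigma\ge I(u_n)\to m\in[-\infty,\sigma]$. Fix $r_0$ with $\beta+\Gamma(r_0)\ge2$. Write $u_n=\phi_n+q_n\chi_{r_0}$ and $M_n=|u_n^\sharp(r_0)|$. By \eqref{poh} and \eqref{Qloc},
\begin{equation}\label{b1}
\|\nabla\phi_n\|_2^2+|q_n|^2\le N\sigma+M_n^2 .
\end{equation}

\smallskip\noindent\textbf{Step 1.} We show that $M_n$ is bounded.

Suppose $M_n\to\infty$, and put $v_n=u_n/M_n$. Along a subsequence, $q_n/M_n\to\hat q$ and $\phi_n/M_n\weakto\psi$ in $H^1_{\rm loc}$. Here $\nabla\psi\in L^2$, and $\psi\in L^6$ if $N=3$. Moreover $v_n\to v=\psi+\hat q\chi_{r_0}$ in $L^2_{\rm loc}$ and almost everywhere, and $|v^\sharp(r_0)|=1$.

If $\ell=\pm\infty$, choose a real $\eta\in C_c^\infty(\RN\setminus\{0\})$ with $\eta v\not\equiv0$. Then
\[
\int\eta^2\frac{g(|u_n|)}{|u_n|}|v_n|^2=\re\int\nabla v_n\cdot\nabla(\eta^2\bar v_n)=O(1).
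\]
Since $\pm g(s)/s$ is bounded from below, this contradicts Fatou's lemma.

If $\ell$ is finite, then $g(u_n)/M_n\to\ell v$ in $L^2_{\rm loc}$. So $Q_\alpha(v,z)=\ell\int v\bar z$ for compactly supported $z\in\Ha$, where the left side is defined by polarizing \eqref{Qloc}. Suppose $\ell\neq0$. Take $z=\eta_R^2v$, where $\eta_R$ is a cutoff equal to $1$ on $B_R$ with $|\nabla\eta_R|\le C/R$. We get $|\ell|\,\|\eta_Rv\|_2^2\le C+C\|\eta_Rv\|_2/R$, so $v\in L^2$. Then $\ell$ is an eigenvalue of $-\Delta_\alpha$, contrary to $\ell\ne-\omega_\alpha$.

If $\ell=0$, passing to the limit in \eqref{Qchi} gives $v^\sharp(r)=\hat q(\Gamma(r)+\alpha)$ for all $r$, so $\hat q\neq0$. For $N=2$ this contradicts $\nabla\psi\in L^2$. For $N=3$ it contradicts $\psi\in L^6$, because $\alpha\neq0$.

\smallskip\noindent\textbf{Step 2.} We show that $u_n$ is bounded in $\Ha$.

By Step 1 and \eqref{b1}, $q_n$ and $\|\nabla\phi_n\|_2$ are bounded, and $u_n$ is bounded in $L^2_{\rm loc}$. Let $\eta\ge0$ be smooth, equal to $0$ on $B_{r_0}$ and to $1$ outside $B_{2r_0}$. Testing with $\eta\,(1-|u_n|/\delta)^+u_n$ gives
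\[
\omega_1\int\eta\,(1-|u_n|/\delta)^+|u_n|^2\le C(1+\|\nabla\phi_n\|_2^2).
\]
So $\int_{\{|u_n|\le\delta/2\}}|u_n|^2\le C$, and the sets $\{\delta/4<|u_n|<\delta/2\}$ have bounded measure. Hence the gradient of $\eta\min\{(|u_n|-\delta/4)^+,\delta/4\}$ is bounded in $L^1$. By the Sobolev inequality in $W^{1,1}$, the sets $\{|u_n|\ge\delta/2\}$ have bounded measure. Poincar\'e's inequality on sets of bounded measure then bounds $\eta(|u_n|-\delta/2)^+$ in $L^2$. Altogether, $\|u_n\|_2\le C$.

\smallskip\noindent\textbf{Step 3.} We pass to the limit.

Along a subsequence $u_n\weakto u$, and $u$ is a weak solution. The last two terms in \eqref{Qloc} are weakly continuous. So $NI(u)=Q_\beta(u)\le\liminf Q_\beta(u_n)=Nm$, and it remains to prove $u\ne0$.

If $u=0$, then $q_n\to0$ and $\|\nabla\phi_n\|_2^2\to Nm$. Testing with $u_n$ gives $c\|u_n\|^2\le\|u_n\|_p^p$, so $\|\phi_n\|_p$ stays away from $0$. By Lions' lemma \cite[Lemma I.1]{Lions}, there are $y_n$ such that $\phi_n(\cdot+y_n)\weakto w\neq0$ along a subsequence. Necessarily $|y_n|\to\infty$, so $w$ solves \eqref{free}. But $\|\nabla w\|_2^2\le Nm\le N\sigma$, against Lemma \ref{gap}.
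\end{proof}

\section{Nonexistence of a ground state at resonance}\label{s7}

Here we prove Theorem \ref{T3}(ii). Let $\cg=\cg_{\omega_\alpha}$. Fix $\nu>0$ so small that $\kappa=\int\cg^{1+i\nu}dx\neq0$, and fix $\omega>\max\{\omega_\alpha,4\}$. Choose a smooth odd $g$ and numbers $1<s_1<s_2$ such that:
\begin{enumerate}[label=(\alph*)]
\item $g(s)=-\omega s$ on $[0,1]$, $g<0$ on $(0,s_1)\cup(s_2,\infty)$, and $g>0$ on $(s_1,s_2)$;
\item $g'\le\frac12$ on $[0,s_2]$, $g'(s_2)<0$, and $E_*:=G(s_2)>0$;
\item $a(s):=g(s)+\omega_\alpha s=\sin(\nu\log s)+\nu\cos(\nu\log s)$ for large $s$.
\end{enumerate}
To obtain (b), let $g$ rise slowly until $G>0$, and then drop through zero. The function $g$ is globally Lipschitz and satisfies the conditions of the theorem. Also $E_*=\max G$, and $a$ is bounded.

For $R\ge1$, let $u_R$ be the solution of \eqref{ODE}, with $f=g$, that equals $\cg_\omega/\cg_\omega(R)$ on $[R,\infty)$. It is defined on $(0,\infty)$ and depends continuously on $R$ in $C^1_{\rm loc}$. The function $w_R=\cg*a(u_R)$ belongs to $H^2(\RN)$, and
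\begin{equation}\label{wR}
\|w_R\|_\infty\le C,\qquad\|w_R\|_1+\|a(u_R)\|_1\le CR^N .
\end{equation}
The difference $u_R-w_R$ is a decaying radial solution of $\Delta v=\omega_\alpha v$ away from the origin. Hence
\[
u_R=q(R)\cg+w_R,
\]
and $q$ is continuous in $R$. Since $\alpha+\xi_{\omega_\alpha}=0$, the function $u_R$ solves \eqref{P} if and only if
\begin{equation}\label{LL}
w_R(0)=\int\cg\,a(u_R)\,dx=0 .
\end{equation}

\begin{lemma}\label{big}
There are $R_j\to\infty$ such that $|q(R_j)|/R_j^N\to\infty$.
\end{lemma}

\begin{proof}
Let $u=u_R$, and let $E$ be as in Lemma \ref{ode}. All constants are independent of $R$. Put
\[
W=E+\frac{u'g(u)}r,\qquad V=\big(N-1-g'(u)\big)u'^2+g(u)^2,
\]
so that $rW'=-V-Nu'g(u)/r$.

\smallskip\noindent\textbf{Step 1.} We derive a differential inequality on the half-line where $r\ge8$ and $E(r)\le E_*$.

Since $E$ is strictly decreasing and $u(\infty)=0$, on this half-line we have $|u|\le s_2$ and $|u'|\le C$. Thus $|W-E|\le C/r$, $V\ge|u'g(u)|$ and $rW'\le-V/2$.

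If $|u|\le1$, then $E\le u'^2/2\le V/8$, so $W\le V/4$. Now consider the compact set of states $(u,u')$ with $1\le|u|\le s_2$ and $0\le E\le E_*$. There $V$ vanishes only at $(\pm s_2,0)$, because $G(s_1)<0$. Near these points, $E_*-E\le E_*-G(u)\le Cg(u)^2$. So $E_*-W\le CV$ if $|u|\ge1$. Hence, for some $c_1>0$,
\begin{equation}\label{W}
W'\le0,\qquad rW'\le-\min\{2W,\ c_1(E_*-W)\}.
\end{equation}
Define $E_1\in(0,E_*)$ by $2E_1=c_1(E_*-E_1)$. Once $W\le E_1$, the function $r^2W$ is nonincreasing. On the other hand, $W(R)\ge\omega|u'(R)|/R\ge1/R$. Therefore
\begin{equation}\label{star}
r\ge8,\quad E(r)\le E_*,\quad W(r)\le E_1\qquad\Longrightarrow\qquad R\le\max\{r,E_1r^2\}.
\end{equation}

\smallskip\noindent\textbf{Step 2.} If $u(z)=0$ and $E(z)\le E_*$, we show that $R\le C(1+z)^C$.

If $E(z+1)\ge E_*/2$, then $u'^2\ge E_*$ at the points of $[z,z+1]$ where $|u|\le1$. So $\int_z^{z+1}u'^2\ge\min\{E_*,1\}$. In any case, therefore, $E(z+1)\le E_*-c/(1+z)$. For a large fixed $C_1$ and $r_1=C_1(1+z)$, this gives $E_*-W(r_1)\ge c/(2+2z)$. By \eqref{W}, $r^{-c_1}(E_*-W)$ is nondecreasing as long as $W\ge E_1$. Thus $W(r)\le E_1$ for some $r\in[r_1,C(1+z)^{1+1/c_1}]$, and \eqref{star} applies.

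\smallskip\noindent\textbf{Step 3.} We show that, for arbitrarily large $R$, $u_R$ has a zero $z$ with $E(z)=E_*$.

Suppose that this fails for all large $R$. By Step 2, for large $R$ the zeros with $E\le E_*$ lie in $(2,R)$. They are simple, and none has $E=E_*$. By continuous dependence, their number is a constant $n$ for large $R$.

By Lemma \ref{ode}(i) and (iii), $E(r)\le C(n+1)/r$ whenever $E(r)\le E_*$. Since $E$ is continuous and tends to $0$, this bound holds for all $r>C(n+1)/E_*$. So the hypotheses of \eqref{star} hold at a radius independent of $R$. This is absurd for large $R$.

\smallskip\noindent\textbf{Step 4.} Take $R_j\to\infty$ and zeros $z_j$ as in Step 3. By Step 2, $R_j\le C(1+z_j)^C$, so $z_j\to\infty$.

On $(0,z_j)$ we have $E>E_*=\max G$, so $u'$ does not vanish there. As in Step 2, $E(z_j-1)\ge E_*+c/z_j$. Hence $|u'|\ge c\,z_j^{-1/2}$ on $(0,z_j-1)$, and $|u(z_j/2)|\to\infty$. By \eqref{wR}, $|q(R_j)|\ge1/\cg(z_j/2)$ for large $j$. The right side grows exponentially in $z_j$, while $R_j$ grows at most polynomially.
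\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}(ii)]
Where $q(R)\neq0$, put $\vartheta(R)=\nu\log|q(R)|+\arg\kappa$. Let $n_j$ be the largest integer with $2\pi n_j+\pi\le\vartheta(R_j)$. By continuity, for large $j$ there is an interval $U_j\subset[1,R_j]$ on which $\vartheta-2\pi n_j$ stays in $[\pi/2,\pi]$ and takes the values $\pi/2$ and $\pi$ at the endpoints.

On $U_j$ we have $|q(R)|\ge e^{-3\pi/\nu}|q(R_j)|$. By Lemma \ref{big}, $|q(R)|\to\infty$ and $R^N=o(|q(R)|)$, uniformly on $U_j$ as $j\to\infty$. Replacing $u_R$ by $-u_R$ if necessary, we may assume $q=q(R)>0$ on $U_j$.

Let $A(s)=\int_0^sa$, which equals $s\sin(\nu\log s)$ plus a constant for large $s$. By (c), \eqref{wR} and dominated convergence, uniformly on $U_j$,
\[
\int\cg\,a(u_R)=|\kappa|(\sin\vartheta+\nu\cos\vartheta)+o(1),\qquad
\frac1q\int A(q\cg)=|\kappa|\sin\vartheta+o(1).
\]
The first expression has opposite signs at the endpoints of $U_j$. So \eqref{LL} holds for some $R\in U_j$, and $u=u_R$ solves \eqref{P}. For this $R$ we have $\sin\vartheta=\nu/\sqrt{1+\nu^2}+o(1)$. The equation, \eqref{LL} and \eqref{wR} now give
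\[
I(u)=\frac12\int a(u)u-\int A(u)=\frac12\int a(u)w_R-\int A(q\cg+w_R)=-\int A(q\cg)+O(R^N).
\]
Hence
\[
I(u)=-q\Big(\frac{\nu|\kappa|}{\sqrt{1+\nu^2}}+o(1)\Big)\to-\infty\qquad\text{as }j\to\infty.\qedhere
\]
\end{proof}

\end{document}
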